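\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\T{{\mathbb T}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cR{{\mathcal R}}
\def\eps{\varepsilon}
\def\bmu{{\boldsymbol\mu}}
\DeclareMathOperator{\dv}{div}

\title{Coulomb and Riesz diffusions on sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove propagation of chaos for Brownian particles on the torus that repel each other through a singular potential along the edges of a sparse graph. The result holds for the Coulomb potential in every dimension $n\ge2$, at every positive temperature and on every finite time interval. It extends to all repulsive potentials with integrable force, for as long as the limit stays bounded. The particles need not be identically distributed, no expansion or positive definiteness is assumed, and the degrees may diverge arbitrarily slowly. In particular, it is enough that the rescaled graphs converge in the cut norm to a possibly unbounded graphon with bounded degree function. On regular graphs with identically distributed initial positions, all Riesz exponents $0\le s<n$ are covered. The main step is an integration by parts along coordinate lines, which replaces the commutator estimate of the modulated energy method.
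\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $B^1,\dots,B^N$ be independent Brownian motions, and let $A$ be a symmetric $N\times N$ matrix with non-negative entries and zero diagonal. We study the particle system on the unit torus $\T^n$ given by
\begin{equation}\label{eq:particles}
 dX^i_t=-(\nabla V*m^i_t)(X^i_t)\,dt+\sqrt2\,dB^i_t,\qquad m^i_t:=\sum_{j=1}^NA_{ij}\delta_{X^j_t}.
\end{equation}
The potential $V$ is infinite at the origin. The main example of a matrix is $A_{ij}=\zeta_{ij}/(N\beta_N)$, where $\zeta$ is the adjacency matrix of a graph with edge density of order $\beta_N$. Any other positive noise strength reduces to \eqref{eq:particles} by rescaling $V$ and time.

The limit $N\to\infty$ is well understood in two separate situations. For Lipschitz interactions, sparse graphs of diverging degree can be treated \cite{BCW,CT,JPS,OR}. For the complete graph, Coulomb and Riesz interactions can be treated \cite{BJW1,CRS,Se}. To our knowledge, the case of a Coulomb interaction and a general matrix $A$ has remained open.

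There are two obstacles to combining these theories. Write $\mu_i$ for the expected law of particle $i$. The analogue of the modulated energy of \cite{Du,Se} is
\[
 \sum_{i,j}A_{ij}\iint V(x-y)\,(\delta_{X^i}-\mu_i)(dx)\,(\delta_{X^j}-\mu_j)(dy).
\]
First, this quantity is not coercive, since $A$ can have negative eigenvalues as large as its positive ones. Second, its time derivative involves the kernel $(w_i(x)-w_j(y))\cdot\nabla V(x-y)$, where $w_i$ is, up to sign, the velocity field that transports $\mu_i$. The commutator estimates behind the method use that the first factor vanishes at $x=y$. If $w_i\ne w_j$, the kernel is as singular as the force itself, and the energy does not control it. Both obstacles are present already for a complete bipartite graph whose two sides start from different laws.

Our starting point is the approach of Crucianelli and Tangpi \cite{CT} to Lipschitz systems. They regard the rescaled neighborhood measure $m^i$ as a finite positive measure and compare it with an integral against an unbounded graphon. To do so, they convolve it with a Gaussian, after which the sparsity costs only a variance term. We use the singular kernel itself as the mollifier, and carry out the comparison for dependent particles at a price proportional to their relative entropy. This deals with the first obstacle. For the second, we integrate by parts along the coordinate lines through each particle. The comparison shows that few of these lines meet a large fluctuation of the potential.

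\subsection{Probabilistic setting and the graphon equation}

The following is assumed throughout.

\begin{condition}\label{cond:V}
We have $n\ge2$. The potential $V\in L^1(\T^n)$ is even and smooth on $\T^n\setminus\{0\}$. Moreover, $V\ge1$ and $V(x)\to+\infty$ as $x\to0$.
\end{condition}

The bound $V\ge1$ is a normalization. Nothing is assumed about the Fourier transform of $V$, which may be anisotropic and may be attractive away from the origin.

We call $V$ a \emph{Riesz potential of exponent} $s\in[0,n)$ if, for some $c>0$, the function $V-c|x|^{-s}$ is smooth near $0$. For $s=0$ one replaces $|x|^{-s}$ by $-\log|x|$. The Coulomb case is $s=n-2$. For such potentials, $\nabla V\in L^1$ if and only if $s<n-1$. If $s\le n-2$, then $\Delta V$ is bounded above in the sense of distributions.

\begin{condition}\label{cond:g}
The graphon $g:[0,1]^2\to[0,\infty)$ is Borel and symmetric, and $\sup_x\int_0^1g(x,y)\,dy\le L$. The initial data $(\gamma^x)_{x\in[0,1]}$ form a measurable family of probability densities on $\T^n$ with $\sup_x\|\log\gamma^x\|_{C^p}<\infty$ for every $p$.
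\end{condition}

For example, $g(x,y)=|x-y|^{-a}$ is allowed for all $a\in(0,1)$. The limit of \eqref{eq:particles} will be the system
\begin{equation}\label{eq:graphon}
 \partial_t\mu^x=\Delta\mu^x+\dv\big(\mu^x\,\nabla V*\sigma^x\big),\qquad \sigma^x:=\int_0^1g(x,y)\mu^y\,dy,\qquad \mu^x_0=\gamma^x .
\end{equation}
Let $I_1,\dots,I_N$ be the partition of $[0,1]$ into consecutive intervals of length $1/N$. The step graphon $g^A$ of a matrix $A$ equals $NA_{ij}$ on $I_i\times I_j$. Taking $g=g^A$ turns \eqref{eq:graphon} into a system of $N$ equations.

\subsection{Main results of the paper}

\subsubsection{Well-posedness}

\begin{theorem}\label{thm:wp}
Assume Condition \ref{cond:V}.
\begin{enumerate}
\item For every initial law with a density, \eqref{eq:particles} has a unique global strong solution. Almost surely, no two particles collide.
\item Assume also Condition \ref{cond:g} and $\nabla V\in L^1$. Then \eqref{eq:graphon} has a unique solution on a maximal interval $[0,T^*)$, with $T^*>0$, that is bounded on $[0,T]$ for all $T<T^*$. It is smooth in time and space. The quantity $\sup_{x,\,t\le T}\|\log\mu^x_t\|_{C^2}$ is bounded in terms of $n,V,L,T$, $\sup_x\|\log\gamma^x\|_{C^2}$ and $\sup_{x,\,t\le T}\|\mu^x_t\|_\infty$.
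\item If in addition $\Delta V\le\Lambda$ for a constant $\Lambda\ge0$, then $T^*=\infty$ and $\|\mu^x_t\|_\infty\le e^{\Lambda Lt}\|\gamma^x\|_\infty$. This includes the Coulomb case.
\end{enumerate}
\end{theorem}

\subsubsection{Propagation of chaos}

We write $f_t$ for the law of $X_t=(X^1_t,\dots,X^N_t)$ and $H(\cdot|\cdot)$ for relative entropy. Given densities $\mu_1,\dots,\mu_N$, we put $\bmu=\mu_1\otimes\dots\otimes\mu_N$.

\begin{theorem}\label{thm:graphon}
Assume Conditions \ref{cond:V} and \ref{cond:g}, and that $\nabla V\in L^1$. Let $A=A^N$ satisfy $\|g^{A^N}-g\|_\square\to0$. Put $\mu_{i,t}:=N\int_{I_i}\mu^x_t\,dx$, and start \eqref{eq:particles} from $f_0=\bmu_0$. Then, for every $T<T^*$,
\begin{equation}\label{eq:conv}
 \sup_{t\le T}\Big(\frac1NH(f_t|\bmu_t)+\sum_{i=1}^N\int_{I_i}\E\,\|m^i_t-\sigma^x_t\|_{\mathrm{BL}}\,dx\Big)\xrightarrow{N\to\infty}0 .
\end{equation}
For the Coulomb potential this holds for every $T<\infty$.
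\end{theorem}

By Han's inequality, the relative entropy of the $k$-particle marginals, averaged over all sets of $k$ particles, is at most $\frac kNH(f_t|\bmu_t)$. Thus \eqref{eq:conv} contains propagation of chaos in total variation for typical particles.

\begin{corollary}\label{cor:random}
Let $\beta_N\to0$ and $N\beta_N\to\infty$. Join each pair $i\ne j$ independently with probability $1\wedge\big(\beta_NN^2\iint_{I_i\times I_j}g\big)$, and let $A_{ij}=\zeta_{ij}/(N\beta_N)$. Under the other assumptions of Theorem \ref{thm:graphon}, \eqref{eq:conv} holds for almost every realization of the graphs.
\end{corollary}

The condition $N\beta_N\to\infty$ is the one needed for smooth interactions. When the degrees stay bounded, neighbors remain correlated in the limit \cite{LRW}.

Theorem \ref{thm:graphon} follows from a non-asymptotic estimate that requires no limiting graphon. It compares the particles with an approximate solution of the mean field system for a second matrix $\bar A$.

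\begin{condition}\label{cond:ref}
The matrix $\bar A$ is symmetric and non-negative, with zero diagonal and row sums at most $L$. The probability densities $\mu_i$ and the vector fields $r_i$ are smooth on $[0,T]\times\T^n$ and satisfy
\begin{equation}\label{eq:ref}
 \partial_t\mu_i=\Delta\mu_i+\dv\big(\mu_i(\nabla V*\rho_i+r_i)\big),\qquad \rho_i:=\sum_j\bar A_{ij}\mu_j .
\end{equation}
For all $i$ and $t\le T$ we have $\|\log\mu_{i,t}\|_{C^2}+\|r_{i,t}\|_{C^1}\le M$. The particles start from $f_0=\bmu_0$.
\end{condition}

Here $\nabla V*\rho$ means $V*\nabla\rho$. The errors are measured by
\[
 \kappa:=\frac1N\sum_{i,j}\bar A_{ij}^2,\qquad \delta:=\frac1N\|A-\bar A\|_{\infty\to1},\qquad \bar r:=\frac1N\sum_i\sup_{t\le T}\|r_{i,t}\|_\infty^2 .
\]
For a non-negative $K\in L^1(\T^n)$ we put
\begin{equation}\label{eq:eps}
 \eps(K):=\int\min(K,\kappa K^2)\,dz+\inf_{R>0}\Big\{R\delta+\int(K-R)_+\,dz\Big\}.
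\end{equation}
For fixed $K$, this tends to $0$ as $\kappa,\delta\to0$.

\begin{theorem}\label{thm:main}
Assume Conditions \ref{cond:V} and \ref{cond:ref}, and that $\delta\le1$. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $\nabla V\in L^1$. In this case put $K_V:=V+|\nabla V|$.
\item[(b)] $|x||\nabla V(x)|/V(x)$ is bounded, all rows of $\bar A$ sum to $1$, all $\mu_i$ are equal, and $r_i=0$. In this case put $K_V:=V$.
\end{enumerate}
Then there is a constant $C$, depending only on $n,V,L,M,T$, such that
\[
 \sup_{t\le T}\frac1NH(f_t|\bmu_t)\le C\big(\eps(K_V)+\bar r\big).
\]
\end{theorem}

Taking $\bar A=A$ and $r_i=0$ gives explicit rates.

\begin{corollary}\label{cor:rates}
\begin{enumerate}
\item Let $V$ be a Coulomb potential and let $A$ be any matrix as in \eqref{eq:particles} with row sums at most $L$. Let $(\mu_i)$ solve \eqref{eq:ref} with $\bar A=A$ and $r_i=0$, from smooth data with $\|\log\mu_{i,0}\|_{C^2}\le M_0$. If $f_0=\bmu_0$, then for every $T$ and a constant $C=C(n,V,L,M_0,T)$,
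\[
 \sup_{t\le T}\frac1NH(f_t|\bmu_t)\le C\begin{cases}\kappa\log(2+1/\kappa),&n=2,\\ \kappa^{1/(n-1)},&n\ge3,\end{cases}\qquad \kappa=\frac1N\operatorname{Tr}(A^2).
\]
\item Let $V$ be a Riesz potential of exponent $s\in[0,n)$, and let $\mu$ be a smooth positive probability solution of $\partial_t\mu=\Delta\mu+\dv(\mu\nabla V*\mu)$ on $[0,T]$. Let $A=\zeta/D$ for any $D$-regular graph with $D\ge2$. If $f_0=\mu_0^{\otimes N}$, then for a constant $C$ independent of the graph,
\[
 \sup_{t\le T}\frac1NH(f_t|\mu_t^{\otimes N})\le C\begin{cases}D^{-1},&s<n/2,\\ D^{-1}\log D,&s=n/2,\\ D^{1-n/s},&s>n/2.\end{cases}
\]
\end{enumerate}
\end{corollary}

\begin{remark}
The results have the following limits. The noise is essential to the proof. Graphons with unbounded degree function, such as power laws, are not covered. For $n-2<s<n-1$ we do not prove that $T^*=\infty$. For $n-1\le s<n$ we treat only the homogeneous case (b); see \cite{CRS} for global solutions of the limit equation there. We do not claim that the rates are optimal.
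\end{remark}

\subsection{Literature review}

Diffusions on sparse graphs of diverging degree were studied by Oliveira and Reis \cite{OR} and by Bayraktar, Chakraborty and Wu \cite{BCW}. Crucianelli and Tangpi \cite{CT} allow nonlinear coefficients and unbounded graphons, using the sparse graph limits of \cite{BCCZ}. Jabin, Poyato and Soler \cite{JPS} treat general weights with bounded row and column sums. Lacker, Yeung and Zhou \cite{LYZ} prove entropy estimates for the marginals. These works assume regular or bounded interactions. Wang, Zhao and Zhu \cite{WZZ} allow singular kernels in a non-exchangeable system, but their weight $A_{ij}$ depends only on $j$, so it does not describe a graph.

On the complete graph, Jabin and Wang \cite{JW} introduced the relative entropy method for $W^{-1,\infty}$ kernels. Duerinckx \cite{Du} and Serfaty \cite{Se} developed the modulated energy for Riesz flows. Bresch, Jabin and Wang \cite{BJW1,BJW2} combined the two into the modulated free energy; see also \cite{CRS} and the survey \cite{Ro}. The duality method of \cite{BDJ} needs no sign, but asks for a square integrable force, which excludes the Coulomb case. The recent works \cite{JQWZ,LG,NS} weaken the regularity of the limit, obtain estimates uniform in time and temperature, and treat deterministic flows without a potential. They also concern the complete graph.

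Our proof uses the modulated free energy of \cite{BJW1,BJW2}, together with their idea of treating the short and long range parts of the potential separately. The random bipartition in Section \ref{sec:entropy} is a standard decoupling device \cite{dPG}. Martingale proofs of estimates of Jabin--Wang type appear in \cite{LLN}. We know of no earlier version of Lemma \ref{lem:lines}.

\subsection{Outline of the rest of the paper}

Section \ref{sec:wp} proves Theorem \ref{thm:wp}. Section \ref{sec:chaos} begins with static estimates on the neighborhood measures. It then proves Theorem \ref{thm:main}, and ends with the proofs of Theorem \ref{thm:graphon} and the corollaries.

\subsection{Frequently used notation}

For a matrix $B$ and a kernel $g$,
\[
 \|B\|_{\infty\to1}:=\max_{u,v\in[-1,1]^N}\sum_{i,j}u_iB_{ij}v_j,\qquad \|g\|_\square:=\sup_{S,S'}\Big|\iint_{S\times S'}g\Big| .
\]
These satisfy $\|g^B\|_\square\le\frac1N\|B\|_{\infty\to1}\le4\|g^B\|_\square$. The norm $\|\nu\|_{\mathrm{BL}}$ is the supremum of $\int\varphi\,d\nu$ over $1$-Lipschitz $\varphi$ with $|\varphi|\le1$. For a kernel $\Gamma$ on $\T^n\times\T^n$ we write $\Gamma\nu(z):=\int\Gamma(z,y)\nu(dy)$. A function $W$ on $\T^n$ is identified with the kernel $W(z-y)$. We write $\nabla_i$ for the gradient in $x_i$, and $\partial_{i,a}$ for its $a$-th component.

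Let $\Pi(t):=\max(-1,\min(t,1))$, and let
\[
 \psi(t):=t^2\ \text{ if }|t|\le1,\qquad \psi(t):=2|t|-1\ \text{ if }|t|>1 .
\]
The function $\psi$ is convex and satisfies
\begin{equation}\label{eq:psi}
 \psi(t)\le\min(t^2,2|t|),\qquad \psi(t+t')\le2\psi(t)+2\psi(t'),\qquad \Pi(t)^2+|t-\Pi(t)|\le\psi(t).
\end{equation}

Fix a smooth non-increasing $\theta$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $k\ge1$ put
\[
 V_k:=\int_0^V\theta(t-k)\,dt .
\]
Then $V_k$ is smooth and even on $\T^n$, and $V_k=V$ on $\{V\le k\}$. Also $V_k\le k+1$ and $V_k\uparrow V$. For $k>\ell$ we have $|\nabla(V_k-V_\ell)|\le|\nabla V_k|\le|\nabla V|$. In particular, if $\nabla V\in L^1$, then $V_k\to V$ in $W^{1,1}$.

\section{Existence, uniqueness and regularity}\label{sec:wp}

\subsection{The particle system}

\begin{proof}[Proof of Theorem \ref{thm:wp}(1)]
Let $X^{(k)}$ solve \eqref{eq:particles} with $V_k$ in place of $V$. Let $\tau_k$ be the first time at which $V(X^{(k),i}-X^{(k),j})\ge k$ for some $i\ne j$. Up to time $\tau_k$, the process $X^{(k)}$ is the unique solution of \eqref{eq:particles}. Hence $p_k(x):=\P_x(\tau_k\le T)$ decreases in $k$, and it suffices to show that $p_k\to0$ almost everywhere.

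Put $U_k(x):=\frac12\sum_{i,j}A_{ij}V_k(x_i-x_j)$, and let $U:=\lim U_k$. The process $X^{(k)}$ is reversible for the probability measure $\pi_k\propto e^{-U_k}$. The density of $\pi_k$ lies between $e^{-U}$ and $(\int e^{-U})^{-1}$.

Let $\varphi$ be smooth and start $X^{(k)}$ from $\pi_k$. Subtracting Dynkin's formulas for the process and for its time reversal gives the decomposition of \cite{LZ}:
\[
 2\big(\varphi(X^{(k)}_t)-\varphi(X^{(k)}_0)\big)=\mathsf M_t-(\widehat{\mathsf M}_T-\widehat{\mathsf M}_{T-t}).
\]
Both martingales have second moment $2T\int|\nabla\varphi|^2d\pi_k$ at time $T$. By Doob's inequality,
\[
 \E_{\pi_k}\sup_{t\le T}\varphi(X^{(k)}_t)^2\le C\|\varphi\|_{H^1}^2,
\]
with $C$ independent of $k$.

Since $n\ge2$, there are smooth $\varphi_0\ge0$ on $\T^n$, equal to $1$ near the origin, with arbitrarily small $H^1$ norm. Take $\varphi(x)=\sum_{i<j}\varphi_0(x_i-x_j)$. For large $k$ we have $\varphi(X^{(k)}_{\tau_k})\ge1$ on $\{\tau_k\le T\}$. Therefore $\limsup_k\int p_ke^{-U}\le C\|\varphi\|_{H^1}^2$, which is arbitrarily small. Since $e^{-U}>0$ almost everywhere, the claim follows.
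\end{proof}

The proof also shows that the law of $X^{(k)}_t$ converges to $f_t$ in total variation.

\subsection{The graphon equation}

\begin{proof}[Proof of Theorem \ref{thm:wp}(2) and (3)]
We use the mild formulation
\[
 \mu^x_t=e^{t\Delta}\gamma^x+\int_0^t\dv e^{(t-t')\Delta}\big(\mu^x_{t'}\nabla V*\sigma^x_{t'}\big)\,dt' .
\]
Put $a_p(t):=\sup_x\|\mu^x_t\|_{C^p}$. Young's inequality gives $\|\nabla V*\sigma^x\|_{C^p}\le CL\|\nabla V\|_1a_p$. We also have the standard bounds
\[
 \|\dv e^{t\Delta}F\|_{C^p}\le Ct^{-1/2}\|F\|_{C^p},\qquad \|uv\|_{C^p}\le C_p\big(\|u\|_\infty\|v\|_{C^p}+\|u\|_{C^p}\|v\|_\infty\big).
\]
Picard iteration therefore gives a unique local solution in each $C^p$, measurable in $x$, and
\[
 a_p(t)\le a_p(0)+C_pL\|\nabla V\|_1\int_0^t(t-t')^{-1/2}a_0(t')a_p(t')\,dt' .
\]
By the singular Gronwall inequality, each $a_p$ remains bounded as long as $a_0$ does. Smoothness in time follows from the equation.

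With $u^x:=\nabla V*\sigma^x$, the equation reads $\partial_t\mu^x=\Delta\mu^x+u^x\cdot\nabla\mu^x+(\dv u^x)\mu^x$. Mass is conserved. Since $|\dv u^x|\le Ca_1$, the maximum principle bounds $\mu^x$ from below, which proves (2). If $\Delta V\le\Lambda$, then $\dv u^x\le\Lambda L$, because $\sigma^x$ is non-negative with mass at most $L$. The maximum principle then gives (3).
\end{proof}

\section{Propagation of chaos and related convergence results}\label{sec:chaos}

Until Section \ref{sec:consequences} we assume Condition \ref{cond:ref} and $\delta\le1$. In particular, $\mu_i\le e^M$ and $\sum_{i,j}A_{ij}\le N(L+1)$.

We note three properties of \eqref{eq:eps}. The quantity $\eps(K)$ increases with $K$. Multiplying $K$ or $\delta$ by a constant changes it by at most a constant factor. Finally, $\eps(K)\ge\delta$ when $K\ge1$.

\subsection{Entropy estimates for the neighborhood measures}\label{sec:entropy}

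In this subsection time is fixed and constants depend only on $L$ and $M$. The vector $X$ has an arbitrary law $f$ with $\cH:=H(f|\bmu)<\infty$. Define
\[
 \nu_i^S:=\sum_{j\in S}\big(A_{ij}\delta_{X^j}-\bar A_{ij}\mu_j\big),\qquad \alpha_i^S:=\sum_{j\in S}(A_{ij}-\bar A_{ij})\delta_{X^j}.
\]
We omit $S$ when $S=\{1,\dots,N\}$. Thus $\nu_i=m^i-\rho_i$, which does not involve $X^i$.

Let $J$ be a uniformly random subset of $\{1,\dots,N\}$, independent of $X$. Let $J_i$ be whichever of $J$ and $J^c$ does not contain $i$. Let $J_i'$ be the other one, with $i$ removed. Then
\begin{equation}\label{eq:split}
 \nu_i=\nu_i^{J_i}+\nu_i^{J_i'},\qquad\text{and}\qquad (X,J_i)\text{ has the same law as }(X,J_i').
\end{equation}

The first lemma allows us to replace evaluation at $X^i$ by integration against $\mu_i$.

\begin{lemma}\label{lem:transfer}
For each $i$, let $F_i:\T^n\to[-B,B]$ be a random function determined by $J$ and $(X^j)_{j\in J_i}$. Then
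\begin{equation}\label{eq:transfer}
 \sum_i\E\Big[F_i(X^i)-\int F_i\mu_i\Big]\le2\cH+e^{B+M}\sum_i\E\int F_i^2\,dz .
\end{equation}
If moreover $F_i\ge0$, then $\sum_i\E F_i(X^i)\le2\cH+e^M(1+Be^B)\sum_i\E\int F_i\,dz$.
\end{lemma}

\begin{proof}
Let $p_i$ be the conditional law of $X^i$ given $J$ and $(X^j)_{j\in J_i}$. The variational formula for entropy gives
\[
 \int F_i\,dp_i\le H(p_i|\mu_i)+\log\int e^{F_i}\mu_i\le H(p_i|\mu_i)+\int F_i\mu_i+e^B\int F_i^2\mu_i .
\]
Fix $J$. Relative entropy with respect to a product measure is superadditive. Together with the chain rule, this gives $\sum_{i\notin J}\E H(p_i|\mu_i)\le\cH$. The same holds for the sum over $i\in J$. This proves \eqref{eq:transfer}, and the last claim follows from $F_i^2\le BF_i$.
\end{proof}

The next lemma is the counterpart of the regularization and variance argument of \cite{CT}.

\begin{lemma}\label{lem:nbhd}
Let $\Gamma$ be a real kernel with $|\Gamma(z,y)|\le K(z-y)$, where $K\in L^1$. Then, for every configuration and every $J$,
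\begin{equation}\label{eq:cut}
 \sum_i\|\Gamma\alpha_i\|_1+\sum_i\|\Gamma\alpha_i^{J_i}\|_1\le CN\eps(K).
\end{equation}
Moreover,
\begin{equation}\label{eq:nbhd}
 \sum_i\E\int\psi\big(\Gamma\nu_i^{J_i}(z)\big)\,dz\le C\big(\|K\|_1+\|K\|_1^2\big)\cH+CN\eps(K).
\end{equation}
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma_1+\Gamma_2$ with $|\Gamma_1|\le R$ and $|\Gamma_2(z,y)|\le(K(z-y)-R)_+$. For each $z$ and each set $S$, the definition of $\delta$ gives $\sum_i|\Gamma_1\alpha_i^S(z)|\le RN\delta$. Also
\[
 \sum_i\|\Gamma_2\alpha_i^S\|_1\le\|(K-R)_+\|_1\sum_{i,j}(A_{ij}+\bar A_{ij})\le N(2L+1)\|(K-R)_+\|_1 .
\]
Apply this with $S$ equal to the full set, to $J$ and to $J^c$. Optimizing over $R$ proves \eqref{eq:cut}.

Let $\pi_j$ be the conditional density of $X^j$ given $X^1,\dots,X^{j-1}$. By the chain rule, $\sum_j\E H(\pi_j|\mu_j)=\cH$. Decompose $\nu_i^{J_i}=\alpha_i^{J_i}+\xi_i+\lambda_i$, where
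\[
 \xi_i:=\sum_{j\in J_i}\bar A_{ij}(\delta_{X^j}-\pi_j),\qquad \lambda_i:=\sum_{j\in J_i}\bar A_{ij}(\pi_j-\mu_j).
\]
By \eqref{eq:psi} we may treat the three terms separately. The first is controlled by \eqref{eq:cut}.

For $\xi_i$, let $\Gamma_3(z,y):=\Gamma(z,y)\mathbf 1_{\{\kappa K(z-y)\le1\}}$ and $\Gamma_4:=\Gamma-\Gamma_3$. Given $J$, the quantity $\Gamma_3\xi_i(z)$ is a sum of martingale differences. Hence
\[
 \E\|\Gamma_3\xi_i\|_2^2\le\sum_j\bar A_{ij}^2\int_{\{\kappa K\le1\}}K^2,\qquad \|\Gamma_4\xi_i\|_1\le2L\int_{\{\kappa K>1\}}K .
\]
By \eqref{eq:psi}, $\sum_i\E\int\psi(\Gamma\xi_i)\le CN\int\min(K,\kappa K^2)$.

For $\lambda_i$, write $\pi_j-\mu_j=u_j+v_j$ with $u_j:=(\pi_j-\mu_j)\mathbf 1_{\{\pi_j\le2\mu_j\}}$. The function $t\log t-t+1$ is at least $(t-1)^2/4$ on $[0,2]$ and at least $(t-1)/4$ on $[2,\infty)$. Therefore $\|u_j\|_2^2+\|v_j\|_1\le CH(\pi_j|\mu_j)$. By \eqref{eq:psi} and the inequalities of Young and Cauchy--Schwarz,
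\[
 \int\psi(\Gamma\lambda_i)\,dz\le2L\|K\|_1^2\sum_j\bar A_{ij}\|u_j\|_2^2+4\|K\|_1\sum_j\bar A_{ij}\|v_j\|_1 .
\]
Summing over $i$ and using $\sum_i\bar A_{ij}\le L$ completes the proof.
\end{proof}

For a bounded symmetric kernel $\Gamma$, define
\[
 Q(\Gamma):=\frac12\sum_{i,j}A_{ij}\Gamma(X^i,X^j)-\sum_i\Gamma\rho_i(X^i)+\frac12\sum_i\int(\Gamma\rho_i)\,\mu_i .
\]
When $A=\bar A$, this is half the modulated energy of the introduction, with $\Gamma$ in place of $V$. The next lemma bounds it from below using only pointwise positivity of $\Gamma$.

\begin{lemma}\label{lem:lower}
There is $\eta=\eta(L,M)\in(0,1]$ with the following property. If $\Gamma$ is bounded and symmetric, $0\le\Gamma(z,y)\le K(z-y)$ and $\|K\|_1\le\eta$, then
\[
 \E Q(\Gamma)\ge-\tfrac12\cH-CN\eps(K).
\]
\end{lemma}

\begin{proof}
By the symmetry of $\bar A$ and $\Gamma$,
\[
 Q(\Gamma)=\frac12\sum_i\Big[\Gamma\nu_i(X^i)-\int(\Gamma\nu_i)\mu_i\Big]+\frac12\sum_i\int(\Gamma\alpha_i)\mu_i .
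\]
Put $\phi_i:=\Gamma\nu_i^{J_i}$. From \eqref{eq:split} and \eqref{eq:cut},
\[
 \E Q(\Gamma)\ge\sum_i\E\Big[\phi_i(X^i)-\int\phi_i\mu_i\Big]-CN\eps(K).
\]
If $Le^M\eta\le1$, then $\phi_i\ge-1$, because $A$ and $\Gamma$ are non-negative. Thus $\Pi(\phi_i)\le\phi_i\le\Pi(\phi_i)+\psi(\phi_i)$. Applying \eqref{eq:transfer} to $F_i=-8\,\Pi(\phi_i)$ gives
\[
 \sum_i\E\Big[\phi_i(X^i)-\int\phi_i\mu_i\Big]\ge-\frac14\cH-C\sum_i\E\int\psi(\phi_i)\,dz .
\]
By \eqref{eq:nbhd}, the right side is at least $-(\frac14+C\eta)\cH-CN\eps(K)$. It remains to choose $\eta$ with $C\eta\le\frac14$.
\end{proof}

\subsection{The modulated free energy}

We now work under the assumptions of Theorem \ref{thm:main} and write $\eps:=\eps(K_V)$. Fix $\ell$ such that $\|V-V_\ell\|_1\le\eta$. For $k>\ell$, put
\[
 W:=V_k-V_\ell,\qquad\text{so that}\qquad 0\le W\le V-V_\ell .
\]
Constants may now depend on $n,V,L,M,T$, and hence on $\ell$, but not on $k$ or $N$. Until the last step, $X$ denotes the system with potential $V_k$. Its density $f_t$ is smooth and positive, which justifies all computations below.

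Call $i$ a \emph{hub} if $\sum_jA_{ij}>2L$. The row sums of $A$ and $\bar A$ differ by at most $N\delta$ in $\ell^1$, so the rows of the hubs have total weight at most $2N\delta$. Write $A=A^\circ+A^*$, where $A^*$ keeps the entries for which $i$ or $j$ is a hub. Then $A^\circ$ has row sums at most $2L$, and $\|A^\circ-\bar A\|_{\infty\to1}\le5N\delta$. The function $U^*:=\frac12\sum_{i,j}A^*_{ij}V_\ell(x_i-x_j)$ satisfies
\begin{equation}\label{eq:hubs}
 0\le U^*\le CN\delta,\qquad \sum_i|\nabla_iU^*|\le CN\delta .
\end{equation}

We view $Q(W)$ as a function of $(t,x)$, and define
\[
 h:=\frac{f}{\bmu}\,e^{Q(W)+U^*},\qquad \cF:=\E\log h=\cH+\E\big[Q(W)+U^*\big],\qquad \cD:=\sum_i\E|\nabla_i\log h|^2 .
\]
Equation \eqref{eq:ref} reads $\partial_t\mu_i=\dv(\mu_iw_i)$, where
\[
 w_i:=\nabla\log\mu_i+\nabla V*\rho_i+r_i,\qquad \|w_i\|_{C^1}\le C .
\]
Put $q_i^a:=\partial_a(\mu_iw_i^a)/\mu_i$ and $q_i:=\sum_aq_i^a=\partial_t\log\mu_i$. These functions are bounded by $C$. Finally, let
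\[
 \cR:=\E\Big[\partial_tQ(W)-\sum_iw_i(X^i)\cdot\nabla_iQ(W)\Big].
\]

\begin{lemma}\label{lem:free}
We have $\cH\le2\cF+CN\eps$ at all times, and $\cF(0)\le CN\eps$. Moreover,
\begin{equation}\label{eq:free}
 \frac{d\cF}{dt}\le-\frac12\cD+\cR+C\cH+CN\big(\eps+\bar r+\|V-V_k\|_1^2\big).
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from Lemma \ref{lem:lower} and $U^*\ge0$. At time $0$ we have $\cH=0$ and
\[
 \E Q(W)=\frac12\sum_i\int\Big(\sum_j(A_{ij}-\bar A_{ij})\,W*\mu_j\Big)\mu_i\le CN\delta,
\]
since $\|W*\mu_j\|_\infty\le C$. With \eqref{eq:hubs}, this gives the second bound.

Let $\nu_i^\circ$ be defined as $\nu_i$, with $A^\circ$ in place of $A$. From the definition of $h$,
\[
 \nabla_i\log f+\sum_jA_{ij}\nabla V_k(x_i-x_j)=\nabla_i\log h+w_i(x_i)+b_i,
\]
where $b_i:=\big(\nabla V_\ell*\nu_i^\circ-(V-V_k)*\nabla\rho_i-r_i\big)(x_i)$. The Fokker--Planck equation is therefore
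\[
 \partial_tf=\sum_i\dv_i\big(f(\nabla_i\log h+w_i+b_i)\big).
\]
Consequently,
\[
 \frac{d\cF}{dt}=-\sum_i\E\big[(\nabla_i\log h+w_i+b_i)\cdot\nabla_i\log h\big]+\E\,\partial_tQ(W)-\sum_i\E q_i(X^i).
\]
Integration by parts gives $\E[w_i\cdot\nabla_i\log(f/\bmu)]=-\E q_i(X^i)$. Hence
\[
 \frac{d\cF}{dt}=-\cD-\sum_i\E[b_i\cdot\nabla_i\log h]+\cR-\sum_i\E[w_i\cdot\nabla_iU^*]\le-\frac12\cD+\frac12\sum_i\E|b_i|^2+\cR+CN\delta .
\]

The last two terms of $b_i$ contribute at most $CN(\|V-V_k\|_1^2+\bar r)$. For the first term, split $\nu_i^\circ$ as in \eqref{eq:split}. The functions $F_i:=|\nabla V_\ell*\nu_i^{\circ,J_i}|^2$ are bounded by $C$, because $A^\circ$ has bounded row sums. Hence $F_i\le C\sum_a\psi(\partial_aV_\ell*\nu_i^{\circ,J_i})$. Apply Lemma \ref{lem:transfer}, and then Lemma \ref{lem:nbhd} for the matrix $A^\circ$, using $|\nabla V_\ell|\le CK_V$. This gives $\sum_i\E F_i(X^i)\le C\cH+CN\eps$, and \eqref{eq:free} follows.
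\end{proof}

\subsection{Convergence for integrable forces}

The next lemma is the main step. It uses no relation between $w_i$ and $w_j$.

\begin{lemma}\label{lem:lines}
In case \textup{(a)}, we have $\cR\le\frac12\cD+C\cH+CN\eps$.
\end{lemma}

\begin{proof}
Put $\phi_i:=W*\nu_i$ and $\phi_i^S:=W*\nu_i^S$. These are smooth functions on $\T^n$ that do not depend on the position of particle $i$. Direct differentiation gives
\[
 \nabla_iQ(W)=\nabla\phi_i(x_i),\qquad \partial_tQ(W)=-\sum_i\int\big(\phi_i-W*\alpha_i\big)q_i\mu_i .
\]
By \eqref{eq:cut}, $\cR\le\sum_{i,a}\cR_{i,a}+CN\eps$, where
\[
 \cR_{i,a}:=-\E\Big[(w_i^a\partial_a\phi_i)(X^i)+\int\phi_iq_i^a\mu_i\Big].
\]

\emph{Step 1: integration by parts on lines.} Fix $i$, $a$ and a realization of $J$. Let $\mathbf e_a$ be the $a$-th basis vector, and define
\[
 Z_{i,a}^S(z):=\sup_{u\in[0,1]}\big|\phi_i^S(z+u\mathbf e_a)\big| .
\]
Let $G$ be the set of configurations with $Z_{i,a}^{J_i}(x_i)\le1$ and $Z_{i,a}^{J_i'}(x_i)\le1$. Put
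\[
 \Theta:=1-\mathbf 1_G\,e^{\phi_i(x_i)} .
\]
Consider the circle obtained by moving $x_i$ in the direction $\mathbf e_a$, with the other particles fixed. The indicator $\mathbf 1_G$ is constant on it. So $\Theta$ is smooth on each such circle, and there $\partial_{i,a}\Theta=(\Theta-1)\partial_a\phi_i$. Since $f=h\,\bmu\,e^{-Q(W)-U^*}$, we obtain
\[
 \partial_{i,a}\big(\Theta w_i^af\big)=f\Big[\Theta\big(q_i^a+w_i^a\partial_{i,a}\log h-w_i^a\partial_{i,a}U^*\big)-w_i^a\partial_a\phi_i\Big].
\]
The left side integrates to zero on every circle. Therefore
\begin{equation}\label{eq:ibp}
 \E\big[(w_i^a\partial_a\phi_i)(X^i)\big]=\E\Big[\Theta\big(q_i^a+w_i^a\partial_{i,a}\log h-w_i^a\partial_{i,a}U^*\big)\Big].
\end{equation}
The singular force does not appear on the right side.

\emph{Step 2: the size of $\Theta$.} Let
\[
 \Sigma:=\big(Z_{i,a}^{J_i}(x_i)\wedge1\big)^2+\big(Z_{i,a}^{J_i'}(x_i)\wedge1\big)^2 .
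\]
We claim that
\begin{equation}\label{eq:theta}
 |\Theta|\le e^2,\qquad \Theta^2\le C\Sigma,\qquad \Big|\Theta+\Pi\big(\phi_i^{J_i}(x_i)\big)+\Pi\big(\phi_i^{J_i'}(x_i)\big)\Big|\le C\Sigma .
\end{equation}
Outside $G$ we have $\Theta=1$ and $\Sigma\ge1$, so the bounds are clear. On $G$, the two truncations have no effect and add up to $\phi_i(x_i)$. There $|\phi_i(x_i)|\le2$ and $\phi_i(x_i)^2\le2\Sigma$, so the bounds follow from Taylor's formula for $1-e^{\phi_i}$.

Insert \eqref{eq:theta} into \eqref{eq:ibp}, average over $J$, and use \eqref{eq:split}. By Young's inequality,
\begin{equation}\label{eq:Ria}
\begin{split}
 \cR_{i,a}\le{}&2\,\E\Big[\big(\Pi(\phi_i^{J_i})q_i^a\big)(X^i)-\int\phi_i^{J_i}q_i^a\mu_i\Big]+C\,\E\big(Z_{i,a}^{J_i}(X^i)\wedge1\big)^2\\
 &+\frac12\E|\partial_{i,a}\log h|^2+C\,\E|\nabla_iU^*| .
\end{split}
\end{equation}

\emph{Step 3: summation.} Summed over $i$ and $a$, the second line of \eqref{eq:Ria} is at most $\frac12\cD+CN\delta$, by \eqref{eq:hubs}.

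For the first term, apply \eqref{eq:transfer} to $F_i=\Pi(\phi_i^{J_i})q_i^a$ and use the last inequality in \eqref{eq:psi}. Its sum over $i$ is at most
\[
 4\cH+C\sum_i\E\int\psi(\phi_i^{J_i})\,dz .
\]

For the second term, note that on a circle of length one,
\[
 Z_{i,a}^S(z)\le\int_0^1\big(|\phi_i^S|+|\partial_a\phi_i^S|\big)(z+u\mathbf e_a)\,du .
\]
By Jensen's inequality and \eqref{eq:psi},
\[
 \int\big(Z_{i,a}^S\wedge1\big)^2dz\le2\int\big(\psi(\phi_i^S)+\psi(\partial_a\phi_i^S)\big)\,dz .
\]
The second claim of Lemma \ref{lem:transfer} then bounds the sum over $i$ of the second term by
\[
 C\cH+C\sum_i\E\int\big(\psi(W*\nu_i^{J_i})+\psi(\partial_aW*\nu_i^{J_i})\big)\,dz .
\]
Both $W$ and $|\partial_aW|$ are bounded by $K_V$, which is integrable in case (a). By \eqref{eq:nbhd}, all these sums are at most $C\cH+CN\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in case \textup{(a)}]
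By Lemma \ref{lem:free}, there is a constant $C_0$ such that $\widetilde\cF:=\cF+C_0N\eps\ge\cH/2$ and $\widetilde\cF(0)\le CN\eps$. Lemmas \ref{lem:free} and \ref{lem:lines} give
\begin{equation}\label{eq:gronwall}
 \frac{d\widetilde\cF}{dt}\le C\widetilde\cF+CN\big(\eps+\bar r+\|V-V_k\|_1^2\big).
\end{equation}
By Gronwall's inequality, the system with potential $V_k$ satisfies
\[
 \cH\le CN\big(\eps+\bar r+\|V-V_k\|_1^2\big)\qquad\text{on }[0,T].
\]
Now let $k\to\infty$. The laws converge in total variation by Section \ref{sec:wp}, and relative entropy is lower semicontinuous. This proves the theorem.
\end{proof}

\subsection{Extension to non-integrable forces}

When all velocity fields agree, the usual cancellation on the diagonal is available, and Lemma \ref{lem:lower} is enough.

\begin{proof}[Proof of Theorem \ref{thm:main} in case \textup{(b)}]
Here $w_i=w$ for all $i$. Define the symmetric kernel
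\[
 \Gamma(x,y):=(w(x)-w(y))\cdot\nabla W(x-y).
\]
Using $\partial_t\mu=\dv(\mu w)$ and differentiating the three terms of $Q(W)$, we find $\cR=-\E Q(\Gamma)$.

Since $\theta$ is non-increasing, $\theta(V-k)V\le V_k$. The assumption on $V$ therefore gives $|x||\nabla W(x)|\le CV_k(x)$. As $w$ is Lipschitz, there is a constant $C_1$ with $|\Gamma|\le C_1(W+\ell+1)$. Hence the kernel
\[
 \widetilde\Gamma:=\Gamma+C_1(W+\ell+1)
\]
satisfies $0\le\widetilde\Gamma(x,y)\le CV(x-y)$. Lemma \ref{lem:lower}, applied to a small constant multiple of $\widetilde\Gamma$, gives $\E Q(\widetilde\Gamma)\ge-C\cH-CN\eps$.

Also $\E Q(W)\le\cF$, and $Q(1)=\frac12\sum_{i,j}(A_{ij}-\bar A_{ij})\le N\delta$. By linearity of $Q$,
\[
 \cR=-\E Q(\widetilde\Gamma)+C_1\E Q(W)+C_1(\ell+1)Q(1)\le C_1\cF+C\cH+CN\eps .
\]
Together with Lemma \ref{lem:free}, this yields \eqref{eq:gronwall}. The proof ends as in case (a).
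\end{proof}

\subsection{Consequences of the main convergence result}\label{sec:consequences}

\begin{proof}[Proof of Theorem \ref{thm:graphon}]
Let $g_N$ equal the average of $g$ on each cell $I_i\times I_j$ with $i\ne j$, and let it vanish on the diagonal cells. Then $g_N\to g$ in $L^1$. Define $\bar A$ by $g^{\bar A}=g_N$. Its row sums are at most $L$, and
\[
 \delta\le4\|g^{A^N}-g\|_\square+4\|g-g_N\|_1\to0 .
\]
Since $g_N/N\le L$, for every $R>0$ we have
\[
 \kappa=\frac1N\iint g_N^2\le\frac{RL}N+L\iint_{\{g_N>R\}}g_N .
\]
The sequence $(g_N)$ is uniformly integrable, so $\kappa\to0$.

Averaging \eqref{eq:graphon} over $x\in I_i$ gives \eqref{eq:ref} with
\[
 r_i=\frac N{\mu_i}\int_{I_i}\mu^x\,\nabla V*(\sigma^x-\rho_i)\,dx .
\]
For $x\in I_i$ we have
\begin{equation}\label{eq:sigma}
 \sigma^x-\rho_i=\int_0^1(g-g_N)(x,y)\,\mu^y\,dy .
\end{equation}
By Theorem \ref{thm:wp}, Condition \ref{cond:ref} holds with $M$ independent of $N$. Moreover, \eqref{eq:sigma} gives $\bar r\le C\|g-g_N\|_1\to0$. Theorem \ref{thm:main}(a) now shows that the entropy term in \eqref{eq:conv} tends to zero.

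For the second term we use Gaussian regularization, as in \cite{CT}. Let $\varphi_\tau$ be the heat kernel on $\T^n$ at time $\tau$. Then
\[
 \|\nu_i\|_{\mathrm{BL}}\le C\sqrt\tau\Big(L+\sum_jA_{ij}\Big)+\|\varphi_\tau*\nu_i\|_1 .
\]
For fixed $\tau$, \eqref{eq:split} and \eqref{eq:nbhd} show that $\frac1N\sum_i\E\int\psi(\varphi_\tau*\nu_i)\to0$, uniformly in $t\le T$. By Jensen's inequality, $\frac1N\sum_i\E\|\varphi_\tau*\nu_i\|_1\to0$ as well. Letting $\tau\to0$ gives $\frac1N\sum_i\E\|m^i-\rho_i\|_{\mathrm{BL}}\to0$. Finally, by \eqref{eq:sigma}, replacing $\rho_i$ with $\sigma^x$ costs at most $\|g-g_N\|_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:random}]
This is a version of the sampling theorem in \cite{BCCZ}, and we include the short argument. Fix $u,v\in\{-1,1\}^N$. The sum
\[
 \sum_{i<j}(u_iv_j+u_jv_i)(\zeta_{ij}-\E\zeta_{ij})
\]
has independent centered terms bounded by $2$, and variance at most $2LN^2\beta_N$. Suppose $N\beta_N\ge1$. By Bernstein's inequality, for $C=C(L)$ large enough, the sum exceeds $CN\sqrt{N\beta_N}$ with probability at most $e^{-2N}$. A union bound over the $4^N$ pairs $(u,v)$ and the Borel--Cantelli lemma show that, almost surely,
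\[
 \frac1N\|A-\E A\|_{\infty\to1}\le\frac C{\sqrt{N\beta_N}}\qquad\text{for all large }N .
\]
In addition, $\|g^{\E A}-g_N\|_1=\|(g_N-1/\beta_N)_+\|_1\to0$ by uniform integrability. Hence $\|g^{A}-g\|_\square\to0$ almost surely, and Theorem \ref{thm:graphon} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
Take $\bar A=A$ and $r_i=0$. Then $\delta=\bar r=0$ and $\eps(K)=\int\min(K,\kappa K^2)$.

In part (1), Theorem \ref{thm:wp} applied to $g^A$ gives Condition \ref{cond:ref}, with $M$ depending only on $n,V,L,M_0,T$. Apply Theorem \ref{thm:main}(a), where $K_V\le C|x|^{1-n}$, and split the integral at $|x|=\kappa^{1/(n-1)}$.

In part (2) we have $\kappa=1/D$, and Theorem \ref{thm:main}(b) applies. If $s<n/2$, then $V\in L^2$ and $\eps(V)\le C/D$. Otherwise, split the integral at $|x|=D^{-1/s}$.
\end{proof}

\end{document}
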